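\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks
\newtheorem{result}{Result}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\pa}{\partial}
\begin{document}
\title{\bf Classification of Noether Gauge Symmetries and Stability of
Dust Cosmologies in $f(R,T,R_{\mu\nu}T^{\mu\nu})$ Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper classifies the Noether gauge symmetries of the flat isotropic dust
universe in $f(R,T,Q)$ gravity, $Q=R_{\mu\nu}T^{\mu\nu}$, for an arbitrary analytic
function $f$. Earlier work found particular examples. We show that the symmetry
algebra of the scale factor action has dimension $1,2,3,4,5$ or $7$. The
fourth-order models with a symmetry besides time translation reduce locally to
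seventeen normal forms, and every model with at least three symmetries is solved by
quadratures. We then examine viability through the quadratic action. Any solution
with $f_Q\neq0$ has a tensor ghost, a tensor speed $c_T^2\leq1/2$, or a vector ghost
at all short wavelengths. The classification contains a non-minimally coupled family
that has an exact $\Lambda$CDM solution along which $f_Q$ vanishes. The linear
perturbations of this solution are those of general relativity together with one
decoupled, stable scalar. The family includes a model with seven symmetries.
\end{abstract}

\section{Introduction}

Observations indicate that the universe has passed from matter domination to
accelerated expansion. A cosmological constant describes this history well, but its
origin is unexplained, and this has encouraged the study of modified gravitational
actions. One possibility is to couple curvature directly to matter. Harko et al.
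\cite{harko} proposed $f(R,T)$ gravity, where $R$ is the Ricci scalar and $T$ is the
trace of the energy-momentum tensor. Haghani et al. \cite{haghani} and Odintsov and
S\'aez-G\'omez \cite{odintsov} added the invariant $Q=R_{\mu\nu}T^{\mu\nu}$ and
derived conditions against the Dolgov-Kawasaki instability.

Such conditions do not test all modes. Ayuso et al. \cite{ayuso} showed that the
coupling to $Q$ generally produces Ostrogradsky modes when matter is a scalar or a
vector field. Bettoni and Liberati \cite{bettoni} formulated perfect fluids coupled
linearly to $R$ and $R_{\mu\nu}u^\mu u^\nu$. Silveravalle et al. \cite{silver} found
singular vector perturbations in a model of non-minimally coupled dark matter.
Himmetoglu et al. \cite{himmet} had encountered ghosts and singular linearized
equations for vector fields coupled to curvature.

Noether symmetries are a standard means of selecting solvable cosmological models.
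Paliathanasis et al. \cite{pal} determined the $f(R)$ models that admit them, and
Momeni et al. \cite{momeni} found examples in $f(R,T)$ gravity. Nawazish and Sharif
applied the method to $f(R,T,Q)$ gravity with dust, first without a boundary term
\cite{ns0} and then with one \cite{ns}. They presented particular generators and
scale factors for four models. They judged viability by an effective sound speed and
the Dolgov-Kawasaki conditions. On the mathematical side, Olver \cite{olver}
describes Lie's algebras of planar vector fields and their invariant Lagrangians.
Gonz\'alez-L\'opez \cite{gl} proved that a non-degenerate scalar Lagrangian of second
order has at most seven variational point symmetries. We therefore do not claim the
number seven as a new abstract bound. The cosmological problem needs a list that
allows boundary terms and keeps cosmic time distinguished, and we derive this list
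directly.

In this paper we solve the symmetry problem of \cite{ns} without any ansatz for $f$
or for the generator, and we test viability with the perturbed action for general
$f$. Section \textbf{2} reduces the problem to a Lagrangian for the scale factor.
Sections \textbf{3} and \textbf{4} classify and integrate the fourth-order and
second-order models. Section \textbf{5} establishes the obstruction for $f_Q\neq0$,
and section \textbf{6} constructs symmetric models with a linearly stable
$\Lambda$CDM solution. The last section collects the results and their limitations.

\section{Dust Cosmology and Its Noether Gauge Symmetries}

We set $8\pi G=1$ and consider the action
\begin{equation}\label{action}
\cI=\frac12\int d^4x\sqrt{-g}\,[f(R,T,Q)-2\rho],\qquad
T_{\mu\nu}=\rho u_\mu u_\nu .
\end{equation}
Thus $T=-\rho$ and $Q=\rho S$, where $S=R_{\mu\nu}u^\mu u^\nu$. A different weight
of the matter term, as in \cite{ns}, amounts to adding a multiple of $T$ to $f$. The
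variation conserves particle number \cite{brown}. In comoving coordinates this means
\begin{equation}\label{comoving}
u^\mu=\frac{\delta^\mu_0}{\sqrt{-g_{00}}},\qquad
\rho=\rho_0\frac{\sqrt{-g_{00}}}{\sqrt{-g}},
\end{equation}
and only the metric has to be varied. For $ds^2=-dt^2+a^2(t)\,d\mathbf r^2$ and
$H=\dot a/a$, the invariants and the Lagrangian are
\begin{gather}
\bar R=6\Big(\frac{\ddot a}{a}+H^2\Big),\qquad \bar T=-\rho(a),\qquad
\bar Q=-3\rho(a)\frac{\ddot a}{a},\nonumber\\
\cL=a^3[f(\bar R,\bar T,\bar Q)-2\rho(a)].\label{L}
\end{gather}
Here $\rho=\rho_0a^{-3}$. Sections \textbf{2}--\textbf{4} remain valid for any
analytic $\rho(a)>0$ with $\rho'\neq0$, which allows the density to be left free as
in \cite{ns}. The above relations can be inverted:
\begin{equation}\label{inverse}
\rho(a)=-T,\qquad \frac{\ddot a}{a}=\frac{Q}{3T},\qquad
H^2=\frac R6-\frac{Q}{3T}.
\end{equation}
Choosing $f$ is therefore the same as choosing an arbitrary function
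$\cL(a,\dot a^2,\ddot a)$.

For any coordinate $x=x(a)$ we write $v=\dot x$, $y=v^2$, $z=\ddot x$, and $D$
denotes the total time derivative. The field equations are the Euler-Lagrange
equation of $\cL$ and the constraint obtained from the lapse,
\begin{equation}\label{energy}
E\equiv v(\cL_v-D\cL_z)+z\cL_z-\cL=0 .
\end{equation}
The Euler-Lagrange equation has order four when $W=\cL_{zz}\neq0$. For $x=a$,
\[
W=9a(4f_{RR}-4\rho f_{RQ}+\rho^2f_{QQ}).
\]

A Lagrangian is called null if it is a total derivative; constants are null. The
sign $\simeq$ denotes equality up to a null Lagrangian. Let $\fg$ be the algebra of
fields $X=\chi(t)\pa_t+\alpha(t,x)\pa_x$ that satisfy
\begin{equation}\label{noether}
\delta_X\cL\equiv X^{[2]}\cL+\dot\chi\cL=DB(t,x,v)
\end{equation}
for both signs of $v$. The prolongation acts by
\begin{align*}
\delta v&=\alpha_t+(\alpha_x-\dot\chi)v,\\
\delta z&=\alpha_{tt}+(2\alpha_{tx}-\ddot\chi)v+\alpha_{xx}y+(\alpha_x-2\dot\chi)z .
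\end{align*}
With $\Xi=\alpha-\chi v$, the conserved integral is
\begin{equation}\label{charge}
I=B-\chi\cL-\Xi(\cL_v-D\cL_z)-(D\Xi)\cL_z .
\end{equation}
All functions are analytic. We work locally, near a generic point with $v\neq0$ and
its time reverse. The algebra $\fg$ contains $\pa_t$ and is invariant under
$t\to-t$. Two Lagrangians are called equivalent if they are related by a change of
$x$, a nonzero constant factor and a null term.

The scheme of \cite{ns} treats $q=(a,R,T,Q)$ as independent variables and allows
$Y=\chi(t,q)\pa_t+\alpha(t,q)\pa_a+\cdots$. We now show that $\fg$ captures every
such symmetry. The scheme starts from
\[
L_2=a^3[f+f_R(\bar R-R)+f_T(\bar T-T)+f_Q(\bar Q-Q)-2\rho]
\]
and uses the first-order Lagrangian
\[
L_1=L_2-D(\pi\dot a)=\dot a\,(6af_R\dot a-\dot\pi)+U(q),\qquad
\pi=3a^2(2f_R-\rho f_Q).
\]
Its kinetic form is $da\,\vartheta$, where $\vartheta=6af_R\,da-d\pi$. We assume
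$\vartheta\neq0$, since otherwise $L_1$ contains no velocities. The terms cubic in
the velocities in the invariance condition give $\chi=\chi(t)$. The quadratic terms
give, at fixed $t$,
\[
d\alpha\;\vartheta+da\;\pounds_Y\vartheta=\dot\chi\,da\;\vartheta .
\]
If $\vartheta$ is not proportional to $da$, then $da$ must divide $d\alpha$. If
$\vartheta=m\,da$, the equation reads $2m\,da\,d\alpha=(\dot\chi m-Ym)\,da^2$, with
the same consequence. Hence $\alpha=\alpha(t,a)$.

The field $Y$ is also a gauge symmetry of $L_2$. This Lagrangian contains $R,T,Q$
undifferentiated. On $(R,T,Q)=(\bar R,\bar T,\bar Q)$ it equals $\cL$, and its
derivatives with respect to $R,T,Q$ vanish. Restricting the invariance condition to
this set gives $\delta_X\cL\simeq0$ for $X=\chi\pa_t+\alpha\pa_a$. On the same set,
the total derivative of either Noether integral is $\Xi$ times the Euler-Lagrange
expression of $\cL$. We obtain the following statement, with no assumption on the
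Hessian of $f$.

\begin{result}
Every Noether gauge symmetry of $L_1$ projects to an element of $\fg$. On
$(R,T,Q)=(\bar R,\bar T,\bar Q)$ its integral equals (\ref{charge}) up to a constant.
\end{result}

In particular, a symmetry that moves only $R$, $T$ and $Q$ has an integral that is
the same constant for every function $a(t)$. Generators of this type, such as those
used to obtain the scale factor in sections 3, 5 and 6 of \cite{ns}, cannot determine
the expansion. We classify $\fg$ itself. It does not depend on a choice of auxiliary
variables, and it may be larger than the image of the symmetries of $L_1$.

We use two theorems of Lie \cite{olver}.
\begin{itemize}
\item[(L1)] The point symmetry algebra of a scalar ordinary differential equation of
order at least two is finite-dimensional. This applies to $\fg$.
\item[(L2)] Near a generic point, a nonzero finite-dimensional algebra of vector
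fields on a line is spanned, in a suitable coordinate, by the first one, two or three
of $\pa_x,\ x\pa_x,\ x^2\pa_x$.
\end{itemize}
The functions $\chi$ occurring in $\fg$ thus form a space of dimension at most three.
This space contains $1$ and is invariant under differentiation and $t\to-t$. So
either $\ddot\chi=0$ throughout $\fg$, or the $\chi$ fill
\[
\fs_\kappa=\{\chi:\ \dddot\chi=4\kappa\dot\chi\}\cong\mathfrak{sl}(2,\mathbb R)
\]
for a real constant $\kappa$. We also put $\zeta=z-\kappa x$.

\section{The Fourth-Order Models}

Here $W(x,y,z)\neq0$. A null Lagrangian is affine in $z$, so that
$\pa_z^2\delta_X\cL=0$. The parts of this equation that are odd and even in $v$ are
\begin{gather}
2\alpha_tW_y+(2\alpha_{tx}-\ddot\chi)W_z=0,\label{odd}\\
\alpha W_x+2(\alpha_x-\dot\chi)yW_y
+[\alpha_{tt}+\alpha_{xx}y+(\alpha_x-2\dot\chi)z]W_z
+(2\alpha_x-3\dot\chi)W=0.\label{even}
\end{gather}
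Three cases exhaust the possibilities. Row numbers refer to Table \textbf{1}.

\subsection*{Case I: $\alpha_t=\ddot\chi=0$ throughout $\fg$}

The fields $\alpha(x)\pa_x$ in $\fg$ form an ideal $\fn$. The algebra is spanned by
$\pa_t$, $\fn$ and at most one field $Z=t\pa_t+\alpha(x)\pa_x$. We may work with
$v>0$ and extend evenly. For $X\in\fn$ or $X=Z$, the expression $\delta_X\cL$ is
autonomous and null, so it equals $Db(x,v)+c_0$. We solve $X^{[1]}h=b$ for $h(x,v)$
and subtract $Dh$ from $\cL$, which leaves $\delta_X\cL=c_0$. For $X=\pa_x$ this
gives row 1. For $X=Z$ we also subtract $c_0$ from $\cL$. Then either $\alpha=x$ in
a suitable coordinate, or $\alpha=0$, which gives rows 2 and 3.

If $\dim\fg\geq3$, then $\fg$ contains $\pa_x$ and a field $ct\pa_t+kx\pa_x$. This
follows from (L2) when $\dim\fn\geq2$, and from $[\pa_x,Z]\in\fn$ otherwise. For
$\cL=G(v,z)+\nu x$, the invariance condition becomes $(k+c)\nu=0$ and
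\begin{equation}\label{scal}
(k-c)vG_v+(k-2c)zG_z+cG=n(v)z+n_1v+n_0 ,
\end{equation}
where the right side is the general null function of $v$ and $z$. For $k=c=1$ the
solution is $G\simeq-n(v)z\ln|z|$, which is row 5. Otherwise we normalize $c=p$,
$k=p-1$. The homogeneous solution is $v^pF(z/v^{p+1})$. The right side has a null
particular solution, except that $n_0$ produces $\ln v$ when $p=0$ and $n_1$ produces
$v\ln v$ when $p=1$. The term $\nu x$ survives only for $p=1/2$. This is row 4.

If $\dim\fg\geq4$, then $\dim\fn\geq2$. So $p=0$ and $\cL=F(s)+\nu\ln v$, with
$s=z/v$. The last two algebras in (L2) are their own normalizers. Hence $\fg$ contains
$t\pa_t$ or $x^2\pa_x$, for which
\[
\delta_{t\pa_t}\cL=F-sF'+\nu\ln v-\nu,\qquad
\delta_{x^2\pa_x}\cL=2vF'+2\nu x .
\]
The first is null exactly when $\nu=0$ and $F''\propto1/s$. The second is null exactly
when $\nu=0$ and $F''$ is constant. These exclusive alternatives are rows 8 and 9.

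\subsection*{Case II: $\alpha_t=0$ throughout $\fg$, and some $\ddot\chi\neq0$}

The elements with $\alpha=0$ form an ideal containing $\pa_t$. Since $\fs_\kappa$ is
simple, $\chi\pa_t\in\fg$ for all $\chi\in\fs_\kappa$. Equations (\ref{odd}) and
(\ref{even}) give $W=W_0(x)|v|^{-3}$, and a change of $x$ makes $W_0$ constant. Thus
we may take $\cL=z^2/|v|^3+M(x,y)$. For $v>0$,
\[
\delta_{\chi\pa_t}\cL=-\frac{2\ddot\chi z}{v^2}+\dot\chi(M-vM_v)
\simeq\dot\chi\Big(M-vM_v-\frac{8\kappa}{v}\Big).
\]
The last bracket must have the form $n_1(x)v+n_0(x)$, with
$\dot\chi n_0'=\ddot\chi n_1$ for all $\chi\in\fs_\kappa$. It is therefore constant,
and $M\simeq4\kappa/|v|$. For a field $\alpha(x)\pa_x$, Eq.(\ref{even}) gives
$\alpha_x=0$. This is row 10.

\subsection*{Case III: some $\alpha_t\neq0$}

Equation (\ref{odd}) gives $W_y=-\lambda(x)W_z$. Passing to a coordinate $\tilde x$
with $\tilde x''=-\lambda\tilde x'$, we obtain $W_y=0$. If $W_z\neq0$, then
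(\ref{odd}) gives $2\alpha_{tx}=\ddot\chi$, and the coefficient of $y$ in
(\ref{even}) gives $\alpha_{xx}=0$. If $W_z=0$, a further change of $x$ makes $W$
constant, and (\ref{even}) gives $2\alpha_x=3\dot\chi$. Every symmetry therefore has
\begin{equation}\label{alpha}
\alpha=(j\dot\chi+k)x+\eta(t),
\end{equation}
with $j=\frac12$ and constant $k$ if $W_z\neq0$, and with $j=\frac32$, $k=0$ if $W$
is constant.

Write $\cL\simeq G(x,z)+M(x,y)$ with $G_{zz}=W$, taking $G=z^2$ if $W$ is constant.
For $j=\frac12$, the expression $\delta_XG$ depends only on $t,x,z$ and is affine in
$z$. For $j=\frac32$, it equals $z(3\dddot\chi x+2\ddot\eta+4\ddot\chi v)$. In both
cases it is, up to a null term, a polynomial in $v$ of degree at most two, with
coefficients depending on $t$ and $x$. Consequently, with $m=M_{vv}$,
\[
\pa_v^2\delta_XM=X^{[1]}m+(2\alpha_x-\dot\chi)m
\]
is independent of $v$. Its odd part is $2\alpha_tv\,m_y$, so $m_y=0$. Since
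$m(x)v^2\simeq-z\int m\,dx$, we can absorb $M$ and assume $\cL=G(x,z)$. For
$j=\frac12$ the invariance condition now reads
\begin{equation}\label{star}
\alpha G_x+\big[\tfrac12\dddot\chi x+\ddot\eta+(k-\tfrac32\dot\chi)z\big]G_z
+\dot\chi G=\beta(t)z-\ddot\beta(t)x+\beta_0(t),
\end{equation}
where the right side is the general null function of $t,x,z$.

\medskip\noindent\textbf{(a) $W_z\neq0$ and $\fg$ contains some
$\eta(t)\pa_x\neq0$.} Equation (\ref{even}) reads $\eta W_x+\ddot\eta W_z=0$. Hence
$\ddot\eta=\kappa\eta$ for a constant $\kappa$, and $W=W(\zeta)$. Inserting
$G=F(\zeta)+h_1(x)\zeta+h_0(x)$ in (\ref{star}) shows that $h_1'$ and $h_0'$ are
constant. Thus
\begin{equation}\label{heis}
\cL\simeq F(\zeta)+\mu x\zeta+\nu x ,
\end{equation}
which admits both solutions of $\ddot\eta=\kappa\eta$. This is row 6. An affine part
of $F$ can be absorbed in $\nu$.

For a general field (\ref{alpha}), put $e=\ddot\eta-\kappa\eta$. Then
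\[
\delta\zeta=(k-\tfrac32\dot\chi)\zeta+\tfrac12(\dddot\chi-4\kappa\dot\chi)x+e,
\]
and (\ref{even}) becomes
\[
\chi\in\fs_\kappa,\qquad
[(k-\tfrac32\dot\chi)\zeta+e]F'''+2(k-\dot\chi)F''=0 .
\]
A further symmetry thus requires one of the following:
\begin{align*}
&F''\propto|\zeta-\zeta_0|^{n-2},\quad n\neq2,\quad nk=(\tfrac32n-1)\dot\chi,
\quad e=(\tfrac32\dot\chi-k)\zeta_0;\\
&F''\propto\exp\zeta\ \ (\text{after rescaling }x),\quad k=\tfrac32\dot\chi,
\quad e=-\dot\chi .
\end{align*}
Except for $n=\frac23$, these relations make $\dot\chi$ constant, so that
$\kappa\dot\chi=0$, and a new symmetry has $k\neq0$. We take $F$ to be the power,
$\ln|\zeta-\zeta_0|$ for $n=0$, $(\zeta-\zeta_0)\ln|\zeta-\zeta_0|$ for $n=1$, or the
exponential. In each case $\delta_XF\simeq0$. The remaining terms give
\[
\delta_X(\mu x\zeta+\nu x)\simeq2\mu k\,x\zeta
+[2\mu e+\nu(\tfrac32\dot\chi+k)]\,x ,
\]
and both coefficients must vanish. For $n=\frac23$ we have $k=0$ and
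$\nu=-2\mu\zeta_0$, which is row 15. In all other cases $\mu=0$, and $\nu=0$ unless
$n=\frac13$. These are rows 12--14.

\medskip\noindent\textbf{(b) $W$ is constant and $\fg$ contains some
$\eta(t)\pa_x\neq0$.} Write $\cL\simeq z^2+m(x)y+V(x)$. Invariance under $\eta\pa_x$
gives $m'=0$ and $2\eta^{(4)}-2m\ddot\eta+\eta V''=0$. Hence
$\cL\simeq z^2+\mu y+\lambda x^2+\nu x$. For a general field (\ref{alpha}),
integration by parts gives
\begin{align*}
\delta_X\cL\simeq{}&(2\mu\dot\chi-5\dddot\chi)y
+(\tfrac32\chi^{(5)}-\tfrac32\mu\dddot\chi+4\lambda\dot\chi)x^2\\
&+2(\eta^{(4)}-\mu\ddot\eta+\lambda\eta+\tfrac54\nu\dot\chi)x .
\end{align*}
All three coefficients must vanish. With $\mu=10\kappa$, this means
$\chi\in\fs_\kappa$, $(\lambda-9\kappa^2)\dot\chi=0$ and a linear equation for
$\eta$. These are rows 16 and 17.

\medskip\noindent\textbf{(c) $\fg$ contains no $\eta(t)\pa_x\neq0$.} If all
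$\ddot\chi$ vanished, then $[\pa_t,X]-\dot\chi\pa_t=\dot\eta\pa_x$ would force
$\alpha_t=0$ throughout $\fg$. So the $\chi$ fill some $\fs_\kappa$. Commutators have
$k=0$, and therefore each $\chi\in\fs_\kappa$ has a unique generator with $k=0$. Let
$X_2$ be this generator for the even function $\chi_2$ with
$\ddot\chi_2=4\kappa\chi_2+1$ and $\chi_2(0)=0$. Time reversal shows that its $\eta$
is odd. Moreover,
\[
[\pa_t,[\pa_t,X_2]]-4\kappa X_2-\pa_t=(\ddot\eta-4\kappa\eta)\pa_x
\]
must vanish. Hence $\eta\propto\dot\chi_2$, and a shift of $x$ removes it. Thus $\fg$
contains all $\chi\pa_t+j\dot\chi x\pa_x$ with $\chi\in\fs_\kappa$.

If $j=\frac32$ there is no other symmetry, and we use $x^{1/3}$ as the new coordinate.
Then $j=\frac12$ and $W\propto x^4$, so the derivation of (\ref{star}) applies again.
In both cases (\ref{star}) reduces to
\[
\tfrac12xG_x+(2\kappa x-\tfrac32z)G_z+G=\beta_1(z-4\kappa x)+\beta_2
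\]
with constants $\beta_1,\beta_2$. Its general solution is
$x^{-2}F(x^3\zeta)-2\beta_1z+\beta_2$, which is row 7 up to null terms. A further
symmetry can be taken as $(x+\eta)\pa_x$, and its commutators with $\pa_t$ and $X_2$
give $\eta=0$. With $s=x^3\zeta$, Eq.(\ref{star}) then says that $x^{-2}(4sF'-2F)$ is
affine in $z=sx^{-3}+\kappa x$ with constant coefficients. Comparing powers of $x$ at
fixed $s$ gives $2sF'=F$, which is row 11.

\begin{table}[t]
\centering\footnotesize
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|p{5.1cm}|p{5.6cm}|c|}
\hline
\textbf{Row}&\textbf{Lagrangian}&\textbf{Generators besides $\pa_t$}&$\dim$\\\hline
1&$G(y,z)+\nu x$&$\pa_x$&2\\
2&$x^{-1}G(y,xz)$&$t\pa_t+x\pa_x$&2\\
3&$|v|\,G(x,z/y)$&$t\pa_t$&2\\\hline
4&$|v|^pF(z/|v|^{p+1})+\nu\ell_p$&$\pa_x,\ \ pt\pa_t+(p-1)x\pa_x$&3\\
5&$F(y)\,z\ln|z|$&$\pa_x,\ \ t\pa_t+x\pa_x$&3\\
6&$F(\zeta)+\mu x\zeta+\nu x$&$\eta\pa_x$ with $\ddot\eta=\kappa\eta$&3\\
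7&$x^{-2}F(x^3\zeta)$&$X_\chi$&3\\\hline
8&$(z/|v|)\ln|z/v|$&$\pa_x,\ \ x\pa_x,\ \ t\pa_t$&4\\
9&$z^2/y$&$\pa_x,\ \ x\pa_x,\ \ x^2\pa_x$&4\\
10&$(z^2+4\kappa y)/|v|^3$&$\pa_x,\ \ \chi\pa_t$&4\\
11&$|\zeta/x|^{1/2}$&$X_\chi,\ \ x\pa_x$&4\\
12&$\ln|\zeta-\zeta_0|$&$(kx+\eta)\pa_x$ with $\ddot\eta-\kappa\eta=-k\zeta_0$&4\\
13&$|z-z_0|^n$, $n\neq0,\frac23,1,2$, with $\nu x$ added if $n=\frac13$;\newline
$(z-z_0)\ln|z-z_0|$ for $n=1$&$\pa_x,\ \ t\pa_x$,\newline
$nt\pa_t+[(2n-1)x+\frac12z_0t^2]\pa_x$&4\\
14&$\exp z$&$\pa_x,\ \ t\pa_x,\ \ t\pa_t+(2x-\frac12t^2)\pa_x$&4\\\hline
15&$|\zeta-\zeta_0|^{2/3}+\mu x(\zeta-2\zeta_0)$&
$X_\chi+\eta\pa_x$ with $\ddot\eta-\kappa\eta=\frac32\zeta_0\dot\chi$&5\\
16&$z^2+\mu y+\lambda x^2+\nu x$, $100\lambda\neq9\mu^2$&
$\eta\pa_x$ with $\eta^{(4)}-\mu\ddot\eta+\lambda\eta=0$&5\\\hline
17&$z^2+10\kappa y+9\kappa^2x^2+\nu x$&
$\chi\pa_t+(\frac32\dot\chi x+\eta)\pa_x$ with\newline
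$\eta^{(4)}-10\kappa\ddot\eta+9\kappa^2\eta=-\frac54\nu\dot\chi$&7\\\hline
\end{tabular}
\caption{Normal forms of the fourth-order models. Here $F$ and $G$ are arbitrary
subject to $W\neq0$, $\zeta=z-\kappa x$, $\chi\in\fs_\kappa$ and
$X_\chi=\chi\pa_t+\frac12\dot\chi x\pa_x$. In row 4, $\ell_0=\ln|v|$, $\ell_{1/2}=x$,
$\ell_1=|v|\ln|v|$, and $\ell_p=0$ otherwise.}
\end{table}

\medskip
This completes the case analysis. In each case the last condition solved was the full
invariance condition, so the listed fields are symmetries. Equations (\ref{odd}) and
(\ref{even}) show that $\cL=z^2\exp(xy)$ has $\dim\fg=1$ and that $\cL=z^2\exp y$ has
$\dim\fg=2$. Case III(a) shows that $\cL=\cosh z$ has $\dim\fg=3$.

\begin{result}
Let $W\neq0$. If $\dim\fg>1$, then $\cL$ is locally equivalent to a row of Table
\textbf{1} whose generators, together with $\pa_t$, span $\fg$. Conversely, every
Lagrangian in the table admits the listed generators. The possible values of
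$\dim\fg$ are exactly $1,2,3,4,5$ and $7$.
\end{result}

The models themselves are $f=2\rho+a^{-3}\cL$, where $\cL$ is any Lagrangian
equivalent to a row and is expressed through (\ref{inverse}). For $x=a^s$ the
substitution is
\begin{equation}\label{dict}
y=s^2x^2\Big(\frac R6-\frac{Q}{3T}\Big),\qquad
z=sx\Big[\frac{(s-1)R}{6}-\frac{(s-2)Q}{3T}\Big].
\end{equation}
Every row that does not involve $v$ is thus realized in $f(R,T)$ gravity with $s=2$,
and in $f(T,Q)$ gravity with $s=1$. As a check, an $f(R)$ model has
$\cL\simeq x^{3/2}f(3z/x)$ with $x=a^2$. The functions $(R-2\Lambda)^{3/2}$,
$(R-2\Lambda)^{7/8}$ and $R^{3/2}$ fall in rows 6, 7 and 13, in agreement with
\cite{pal}.

We now integrate rows 4--17. A null term changes $E$ by at most a constant, so we
treat all values of $E$.

In rows 4, 5 and 8--10, apart from the term $\nu x$ at $p=\frac12$, the Lagrangian is
$G(v,z)$ and $P=G_v-DG_z$ is conserved. The relation $E=Pv+zG_z-G$ determines $z(v)$,
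and solutions with non-constant $v$ are given by
\[
t=\int\frac{dv}{z(v)},\qquad x=\int\frac{v\,dv}{z(v)} .
\]
If $\nu x$ is present, then $P=\nu t$ after a shift of time. Thus $v(t)$ is an
extremal of $G(v,\dot v)-\nu tv$. In the variables $t^2v$ and $\ln|t|$ this
first-order problem is autonomous, and its energy integral gives a quadrature.

Rows 6 and 12--15 have the form (\ref{heis}). With $\theta=F'(\zeta)$, the field
equation becomes
\[
\ddot\theta=\kappa\theta-2\mu\zeta(\theta)-\nu,\qquad
\ddot x-\kappa x=\zeta(\theta).
\]
The first equation is a one-dimensional conservative system, and the second is then
linear with constant coefficients. Rows 16 and 17 are linear from the start.

In rows 7 and 11, put $s=x^3\zeta$, $\theta=F'(s)$ and $\Pi(\theta)=s\theta-F$, so
that $\Pi'=s$. The equations of motion are
\[
\ddot x=\kappa x+sx^{-3},\qquad
D^2(x\theta)=\kappa x\theta-(2\Pi+s\theta)x^{-3}.
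\]
They imply
\[
D^2(x^2\theta)=4\kappa x^2\theta-2E,\qquad
x^4\dot\theta^2+4\theta\Pi=J ,
\]
where the constant $J$ is an Ermakov-Lewis invariant, as in \cite{pal}. The first
relation gives $x^2\theta$ explicitly. The second then separates as
$d\theta/(\theta\sqrt{J-4\theta\Pi})=\pm\,dt/(x^2\theta)$.

\begin{result}
Every fourth-order model with $\dim\fg\geq3$ is solvable by quadratures.
\end{result}

\section{The Second-Order Models}

Here $W\equiv0$, so $\cL\simeq M(x,y)$. This class contains all models linear in $R$
and $Q$, including three of the four models of \cite{ns}. We assume
$m=M_{vv}\not\equiv0$, since otherwise the field equations contain no derivatives.
Equation (\ref{energy}) is algebraic in $y$. Each regular branch $y(x)$ is therefore
solved by $t=\int dx/\sqrt{y(x)}$, whether or not there is a symmetry.

The invariance condition implies
\begin{equation}\label{second}
\alpha_tm_y=0,\qquad
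\alpha m_x+2(\alpha_x-\dot\chi)ym_y+(2\alpha_x-\dot\chi)m=0 .
\end{equation}
If $m_y=0$, we may take $M=y+V(x)$, which is the classical problem of a particle on a
line. Then $\alpha=\frac12\dot\chi x+\eta$, and the remaining condition is
\[
\alpha V''+\tfrac32\dot\chi V'=\dddot\chi x+2\ddot\eta .
\]
A potential $V=\kappa x^2+\nu x$ has five symmetries. If $V'''\neq0$, a symmetry other
than $\pa_t$ has $\dot\chi\neq0$, and two differentiations give
$V'''\propto(x-x_0)^{-5}$. After a shift of $x$, substitution leaves
$V\simeq\kappa x^2+\nu x^{-2}$, with the three symmetries $X_\chi$.

If $m_y\neq0$, then $\alpha_t=0$. If some $\ddot\chi\neq0$, the argument of Case II
would make $M-vM_v$ constant, contradicting $m\neq0$. So Case I applies, with
$\delta_XM=Db(x)+c_0$. For $\alpha\neq0$ the term $Db$ is removed as before. For
$X=t\pa_t$ we find $M\simeq W_0(x)|v|\ln|v|$, and a change of $x$ makes $W_0$
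constant. Equation (\ref{scal}) with $G_z=n=0$ gives the models with a third symmetry.
Neither of the two variations that led to rows 8 and 9 is null for $M=\ln|v|$, so
there is no fourth.

\begin{result}
A second-order model with $\dim\fg>1$ is locally equivalent to $y+\kappa x^2+\nu x$,
to $y+\kappa x^2+\nu x^{-2}$, or to a $z$-independent Lagrangian of the form in row
1, 2 or 4. Its algebra has dimension $2$, $3$ or $5$.
\end{result}

\section{The Models with $f_Q\neq0$}

We now perturb an arbitrary flat dust solution of (\ref{action}), using
(\ref{comoving}). On the background we write $\phi(t)=f_R$ and $\psi(t)=\rho f_Q$. The
perturbations in this section leave $\sqrt{-g}$, $g_{00}$ and $\rho$ exactly
unchanged, and they change $R$ and $S$ only at second order. For every $f$, the
quadratic action is therefore
\[
\cI^{(2)}=\frac12\int d^4x\;a^3(\phi\,\delta_2R+\psi\,\delta_2S).
\]
We evaluate it with the Raychaudhuri and Gauss-Codazzi identities,
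\begin{align}
S&=-\dot\Theta-\tfrac13\Theta^2-\sigma_{\mu\nu}\sigma^{\mu\nu}
+\omega_{\mu\nu}\omega^{\mu\nu}+\nabla_\mu\dot u^\mu,\label{ray}\\
\int\!\sqrt{-g}\,\phi R&=\int\!\sqrt{-g}\Big[\phi\Big({}^{(3)}\!R
+\Sigma_{ij}\Sigma^{ij}-\tfrac23K^2\Big)-\frac{2\dot\phi K}{N}\Big].\label{gc}
\end{align}
Here $\sigma_{\mu\nu}$, $\omega_{\mu\nu}$ and $\dot u^\mu$ are the shear, vorticity
and acceleration of the dust, and its expansion is $\Theta=3H$ exactly. The slices of
constant $t$ have lapse $N$ and extrinsic curvature with trace $K$ and trace-free part
$\Sigma_{ij}$.

For tensor modes we take $g_{ij}=a^2(\exp\mathsf h)_{ij}$ with $\mathsf h$ transverse
and traceless. Both shears have square $\frac14\dot{\mathsf h}_{ij}^2$, and
${}^{(3)}\!R$ contributes $-\frac14(\nabla\mathsf h_{ij})^2/a^2$. Hence
\begin{equation}\label{tensor}
\cI^{(2)}=\frac18\int d^4x\,a^3\Big[(\phi-\psi)\dot{\mathsf h}_{ij}^2
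-\frac{\phi}{a^2}(\nabla\mathsf h_{ij})^2\Big],\qquad c_T^2=\frac{\phi}{\phi-\psi}.
\end{equation}

A vector mode polarized along $r_1$ and depending on $r_3$ is described by
\[
ds^2=-(dt-A\,dr_1)^2+a^2[dr_1^2+dr_2^2+(dr_3+C\,dr_1)^2],
\]
where $A$ and $C$ are functions of $t$ and $r_3$. The reflection $r_1\to-r_1$ shows
that $R$ and $S$ have no first-order change. Let a prime denote $\pa/\pa r_3$ and put
$\varepsilon=A^2/(2a^2)$. To second order, and up to $r_3$-derivatives,
\begin{gather*}
\sigma_{\mu\nu}\sigma^{\mu\nu}=\tfrac12\dot C^2,\qquad
\omega_{\mu\nu}\omega^{\mu\nu}=\frac{A'^2}{2a^4},\qquad
\nabla_\mu\dot u^\mu=a^{-3}\pa_t(aA\dot A),\\
N=1+\varepsilon,\quad NK=3H-\dot\varepsilon,\quad
\Sigma_{ij}\Sigma^{ij}=\tfrac12\Big(\dot C-\frac{A'}{a^2}\Big)^2,\quad
{}^{(3)}\!R=0 .
\end{gather*}
The terms containing $K$ in (\ref{gc}) contribute
$a^3[\phi(4H\dot\varepsilon+12H^2\varepsilon)+\dot\phi(2\dot\varepsilon+12H\varepsilon)]$.
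After integrating by parts, we obtain
\begin{gather*}
\cI^{(2)}=\frac14\int d^4x\,a^3\Big[\phi\Big(\dot C-\frac{A'}{a^2}\Big)^2
-\psi\dot C^2+\psi\frac{A'^2}{a^4}+\mathcal M\frac{A^2}{a^2}\Big],\\
\mathcal M=-4\phi\dot H-2\ddot\phi+2H\dot\phi+\ddot\psi+H\dot\psi .
\end{gather*}
Put $C=c(t)\cos kr_3$, $A=aV(t)\sin kr_3$ and $q=k/a$. The variable $V$ is auxiliary
and obeys $[(\phi+\psi)q^2+\mathcal M]V=\phi q\dot c$. Eliminating it gives, per unit
comoving volume,
\begin{equation}\label{K}
\cI^{(2)}=\frac18\int dt\,a^3\mathcal K\,\dot c^2,\qquad
\mathcal K=\frac{(\phi-\psi)\mathcal M-\psi^2q^2}{(\phi+\psi)q^2+\mathcal M}.
\end{equation}
In general relativity $\mathcal K=2\rho/(q^2+2\rho)>0$, in agreement with
\cite{defelice}. Now suppose that $\phi-\psi>0$ and $c_T^2>\frac12$. These two
inequalities give $\phi+\psi>0$. Hence $\mathcal K\to-\psi^2/(\phi+\psi)$ as
$q\to\infty$, and this limit is negative whenever $\psi\neq0$.

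\begin{result}
Consider a flat dust solution of (\ref{action}), for any $f$, at a time when
$f_Q\neq0$. If the tensor modes have positive kinetic energy and $c_T^2>\frac12$, then
all vector modes of sufficiently large wave number are ghosts.
\end{result}

The equation of motion $a^3\mathcal K\dot c=\text{constant}$ makes $V$ proportional to
$\phi q/\{a^3[(\phi-\psi)\mathcal M-\psi^2q^2]\}$. The vorticity of an excited mode
therefore diverges when the numerator of $\mathcal K$ passes through zero. The
alternative $c_T^2\leq\frac12$ is excluded at the present epoch by the measured speed
of gravitational waves \cite{gw}. It includes every pure $f(T,Q)$ model, for which
$c_T=0$. The background sound speed and the Dolgov-Kawasaki conditions used in
\cite{ns} do not probe these modes.

\section{The Models with Exact $\Lambda$CDM Expansion}

Result 5 suggests looking for a model in which $f_Q$ vanishes along the cosmological
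solution but not identically. Table \textbf{1} provides one. Let $\Lambda>0$,
$x=a^{3/2}$ and $\kappa=3\Lambda/4$. General relativity, $f=R-2\Lambda$, has
$\cL\simeq\frac83x\zeta$ and admits the generators
$\exp(\pm\sqrt\kappa\,t)\pa_x$. Row 6 shows that these symmetries survive the addition
of any function of $\zeta$. By (\ref{dict}), the combination
\[
\cP=R+\frac{2Q}{T}-6\Lambda
\]
equals $8\zeta/x$. We are led to the models
\begin{equation}\label{model}
f=R-2\Lambda-T\,\cG\Big(\frac{\cP}{\sqrt{-T}}\Big),\qquad
\cG(s)=bs^2+O(s^3),\quad b>0 .
\end{equation}
If $\cG$ is bounded, the correction vanishes with the density. The choice $\cG=bs^2$
gives
\begin{equation}\label{quad}
f=R-2\Lambda+b\Big(R+\frac{2Q}{T}-6\Lambda\Big)^2 .
\end{equation}
Squares of linear combinations of $Q$ and $RT$ were used for a different purpose by
Nojiri and Odintsov \cite{no}.

Up to a total derivative that does not change $E$, the Lagrangian of (\ref{model}) is
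\[
\cL=F(\zeta)+\tfrac83x\zeta-2\rho_0,\qquad
F(\zeta)=\rho_0\,\cG(8\zeta/\sqrt{\rho_0}).
\]
For (\ref{quad}), it is equivalent to row 16 or 17 with $\mu=2\kappa-m^2$ and
$\lambda=\kappa^2-\kappa m^2$, where $m^2=1/(24b)$. This model has seven symmetries if
$b=1/(16\Lambda)$ and five for every other $b>0$.

On the interval around $\zeta=0$ where $F''>0$, define
\[
w=\tfrac3{16}F'(\zeta),\qquad \Pi(w)=w\zeta-\tfrac3{16}F,\qquad \xi=x+w .
\]
Then $\Pi'=\zeta$ and $\Pi=\frac12m^2w^2+O(w^3)$. The field equation is
$\ddot\xi=\kappa\xi$. Subtracting $\ddot x-\kappa x=\zeta$ gives
$\ddot w=\kappa w-\Pi'(w)$, so $\epsilon=\dot w^2-\kappa w^2+2\Pi$ is conserved. The
constraint (\ref{energy}) becomes $\dot\xi^2-\kappa\xi^2=\frac34\rho_0+\epsilon$. For
$3\rho_0+4\epsilon>0$, the solution with increasing $\xi$ is
\begin{gather}
a^{3/2}=\sqrt{\frac{3\rho_0+4\epsilon}{3\Lambda}}\,
\sinh\frac{\sqrt{3\Lambda}\,(t-t_0)}{2}-w(t),\label{solution}\\
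t-t_1=\pm\int\frac{dw}{\sqrt{\epsilon+\kappa w^2-2\Pi(w)}} .\nonumber
\end{gather}
The equilibrium $w\equiv0$ is exactly $\Lambda$CDM. If $b<1/(18\Lambda)$, then
$m^2>\kappa$ and small initial data give a bounded periodic $w$. For (\ref{quad}) it is
harmonic, with frequency $\sqrt{m^2-\kappa}$. All these solutions approach a
$\Lambda$CDM history, with $H\to\sqrt{\Lambda/3}$ and deceleration parameter tending
to $-1$. The integral $\epsilon$ acts as additional cold matter.

It remains to test the $\Lambda$CDM solution against all linear perturbations. Put
$h_{\mu\nu}=g_{\mu\nu}+u_\mu u_\nu$ and
$\mathcal E_{\mu\nu}=G_{\mu\nu}+\Lambda g_{\mu\nu}-\rho u_\mu u_\nu$. For any metric,
\begin{equation}\label{PE}
\cP=-2h^{\mu\nu}\mathcal E_{\mu\nu}.
\end{equation}
The correction in (\ref{model}) is thus at least quadratic in the Einstein equations.
Every dust solution of general relativity with $\rho>0$, homogeneous or not, also
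solves (\ref{model}).

Let $\gamma_{\mu\nu}$ be a metric perturbation of $\Lambda$CDM in comoving
coordinates, and let $\cI_0^{(2)}[\gamma]=\frac12\mathsf B(\gamma,\gamma)$ be the
quadratic action of general relativity with dust. We use an auxiliary field, as is
customary in quadratic gravity \cite{stelle}. With $\sigma=2b\,\delta\cP$ on shell,
\[
\cI^{(2)}=\cI^{(2)}_0[\gamma]
+\int d^4x\,a^3\Big(\frac12\sigma\,\delta\cP-\frac{\sigma^2}{8b}\Big).
\]
The first variation of the Einstein-dust action is
$-\frac12\int\sqrt{-g}\,\mathcal E^{\mu\nu}\delta g_{\mu\nu}$. By (\ref{PE}), the
mixed term above is therefore $\mathsf B(\gamma,2\sigma h)$. Completing the square
with $\tilde\gamma=\gamma+2\sigma h$ gives
\[
\cI^{(2)}=\cI_0^{(2)}[\tilde\gamma]-\cI_0^{(2)}[2\sigma h]
-\int d^4x\,\frac{a^3\sigma^2}{8b}.
\]
To find the middle term, we evaluate the Einstein-dust action on
$-dt^2+a^2\exp(2\sigma)\,d\mathbf r^2$. The dust term does not depend on $\sigma$.
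With $\hat x=x\exp(3\sigma/2)$, the rest of the Lagrangian is
$-\frac43[(\pa_t\hat x)^2+\kappa\hat x^2]+a\exp(\sigma)(\nabla\sigma)^2$. Since
$\ddot x=\kappa x$, its quadratic part is $-3a^3\dot\sigma^2+a(\nabla\sigma)^2$ up to
a total derivative. Hence
\begin{equation}\label{decouple}
\cI^{(2)}=\cI_0^{(2)}[\tilde\gamma]+3\int d^4x\,a^3
\Big[\dot\sigma^2-\frac{(\nabla\sigma)^2}{3a^2}-m^2\sigma^2\Big].
\end{equation}
For each Fourier mode, the positive energy
$|\dot\sigma|^2+(\frac13q^2+m^2)|\sigma|^2$ has time derivative
$-6H|\dot\sigma|^2-\frac23Hq^2|\sigma|^2\leq0$. The homogeneous mode agrees with
(\ref{solution}) through $w=\frac32x\sigma$.

\begin{result}
Every model (\ref{model}) has at least three Noether gauge symmetries and admits
$\Lambda$CDM as an exact solution. The linear perturbations of this solution are
$\gamma_{\mu\nu}=\tilde\gamma_{\mu\nu}-2\sigma h_{\mu\nu}$. Here $\tilde\gamma$ is a
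perturbation of general relativity with dust, and $\sigma$ is a decoupled scalar with
positive, non-increasing energy, squared speed $1/3$ and squared mass $1/(24b)$. In
particular $c_T=1$, and the coupling introduces no ghost, gradient or tachyonic
instability at linear order.
\end{result}

This is consistent with Result 5, because $\psi=-4w/(3x)$ vanishes on $\Lambda$CDM.
The neighboring solutions with $w\not\equiv0$ do have vector ghosts. For small $w$
these lie at $q^2>(\phi-\psi)\mathcal M/\psi^2\approx2\rho/\psi^2$, a threshold that
goes to infinity as the amplitude goes to zero. Result 6 is thus a statement about
linear perturbations only.

\section{Final Remarks}

We have classified the Noether gauge symmetries of flat dust cosmology in $f(R,T,Q)$
gravity. The invariants $R$, $T$ and $Q$ determine $a$, $\dot a^2$ and $\ddot a$, so
the problem concerns a general time-reversible Lagrangian of second order. Time
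reversal splits the determining equations and makes a complete solution possible.
Table \textbf{2} and the list below summarize the outcome.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|c|l|}
\hline\textbf{Models}&$\dim\fg$&\textbf{Solution}\\\hline
Fourth order&$1,2,3,4,5,7$&Quadratures if $\dim\fg\geq3$\\\hline
Second order&$1,2,3,5$&One quadrature\\\hline
Quadratic model (\ref{quad})&$5,7$&Elementary functions\\\hline
\end{tabular}
\caption{Symmetries and solvability.}
\end{table}

\begin{itemize}
\item \textbf{Fourth-order and second-order models}
\end{itemize}
Results 1, 2 and 4 account for every conservation law that the scheme of \cite{ns} can
produce, for every analytic $f$. The classification is local. It does not cover
general velocity-dependent symmetries, and we do not claim that all models with only
two symmetries are integrable.

\begin{itemize}
\item \textbf{Models with $f_Q\neq0$}
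\end{itemize}
A background with $f_Q\neq0$ and $c_T^2>1/2$ cannot be free of ghosts at all
wavelengths. The proof uses the action with conserved particle number, and it says
nothing about field equations postulated by other prescriptions. In an effective
theory the vector ghost could lie above the cutoff.

\begin{itemize}
\item \textbf{Models with exact $\Lambda$CDM expansion}
\end{itemize}
The family (\ref{model}) depends on $Q$, has the exact solutions (\ref{solution}), and
adds only a stable scalar to the linear perturbations of $\Lambda$CDM. It contains a
model with the largest possible symmetry algebra. Its nonlinear stability, the
inclusion of radiation and a comparison with observations remain open.

\end{document}
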